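\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\quat}[3]{\left(\frac{#1\, ,\, #2}{#3}\right)}

\begin{document}

\title[The stability theorem for quaternion algebras]{An elementary proof of the stability theorem for quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.S.~Rapinchuk and I.A.~Rapinchuk proved that if the quaternion division algebras over a field $K$ of characteristic $\neq 2$ are determined by their maximal subfields, then so are those over $K(x)$. We give a short self-contained proof, in which the required isomorphism comes from a homogeneous linear system with more unknowns than equations. The proof does not use the Brauer group, completions, or Faddeev's exact sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Two quaternion division algebras with center $K$ are said to have the \emph{same maximal subfields} if every quadratic extension of $K$ that embeds over $K$ in one of them also embeds in the other. In their study of weakly commensurable groups, Prasad and Rapinchuk \cite[5.4]{PR} asked which fields $K$ satisfy the following condition:

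\vskip2mm

\noindent $(*)$ \ \parbox[t]{11.5cm}{\it Quaternion division algebras with center $K$ that have the same maximal subfields are $K$-isomorphic.}

\vskip2mm

\noindent Global fields satisfy $(*)$, while certain infinitely generated fields do not \cite[\S 2]{GaSa}. Garibaldi and Saltman \cite{GaSa} established $(*)$ for a class of fields containing $k(x_1, \ldots , x_r)$ for every number field $k$, and Krashen and McKinnie \cite{KM} studied the variant in which all finite splitting fields are compared. The subject of this note is the Stability Theorem of A.S.~Rapinchuk and I.A.~Rapinchuk \cite[Theorem A]{RR}.

\vskip2mm

\noindent {\bf Theorem A.} {\it For every field $K$ of characteristic $\neq 2$ that satisfies $(*)$, the rational function field $K(x)$ satisfies $(*)$ as well.}

\vskip2mm

The proof in \cite{RR} has four stages. The hypothesis on maximal subfields is transferred to the completions of $K(x)$. The theory of valued division algebras then shows that the two algebras have the same ramification. By Faddeev's exact sequence, their classes differ by an element of $\mathrm{Br}(K)$. Finally, a specialization homomorphism shows that this element is trivial. Chernousov, Rapinchuk and Rapinchuk \cite[Theorems 3.3 and 3.5]{CRR} extended the result to algebras of exponent two, along the same lines. The short proof of their theorem given by Srimathy \cite[\S 5]{Sr} also uses Faddeev's sequence, and it quotes the first two stages from \cite{RR} and \cite{CRR}.

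We prove Theorem A using only the basic properties of quaternion algebras, the Chinese Remainder Theorem and linear algebra. We present the two algebras with a common first entry, chosen so that the problem becomes a single equation
$$
X^2 - aY^2 - eZ^2 = 0,
$$
where $a$ and $e$ are coprime squarefree polynomials. The hypothesis on subfields shows directly that each of $a$ and $e$ is a square modulo the other. Counting coefficients then produces a solution. Property $(*)$ for $K$ is applied at most once, to the leading coefficients, and finite fields need no separate treatment.

The two ingredients have precedents. Lemma \ref{L:1} is a small case of Springer's analysis of quadratic forms over valued fields (cf.\ \cite[Ch.~VI, \S 1]{Lam}), and its first part is close to \cite[Lemma 4.3]{RR}. We use it where the earlier proofs compare ramification, as in \cite[Proposition 3.5]{GaSa}. The count of coefficients is the polynomial version of the pigeonhole proof of Legendre's theorem, which van Hoeij and Cremona \cite{vHC} used to solve conics over $K(x)$. Our contribution is to observe that these two arguments suffice for Theorem A. Both are given in full. The separate results on algebras of exponent two and higher degree (\cite[Theorem B]{RR} and \cite{CRR}) are not treated here.

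\vskip2mm

\noindent {\bf Notations and conventions.} Every field, including every residue field, has characteristic $\neq 2$. A quaternion algebra may be split unless we call it a division algebra. Discrete valuations have value group $\mathbb{Z}$, and a bar denotes the residue of an element. We put $\deg (f/g) = \deg f - \deg g$ and $\deg 0 = -\infty$. Nonzero constants count as squarefree polynomials.

\section{Preliminaries}\label{S:P}

Let $D = \quat{a}{b}{F}$ be the quaternion algebra over a field $F$ with generators $i , j$ satisfying $i^2 = a$, $j^2 = b$ and $ij = -ji$. The square of the pure quaternion $si + tj + uij$ is
$$
q(s,t,u) = as^2 + bt^2 - abu^2.
$$
Let $S(D)$ be the set of nonzero values of $q$ on $F^3$. This set depends only on the isomorphism class of $D$, contains $a$ and $b$, and is stable under multiplication by nonzero squares. We need three textbook facts (cf.\ \cite[Ch.~III, \S\S 1--2]{Lam}).

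\vskip1mm

\begin{itemize}
\item[(Q1)] If $D$ is split, then $S(D) = F^{\times}$. If $D$ is a division algebra, then $S(D)$ consists of the nonsquares $d$ for which $F(\sqrt{d})$ embeds in $D$.

\item[(Q2)] If $d \in S(D)$, then $D \simeq \quat{d}{d'}{F}$ for some $d' \in F^{\times}$.

\item[(Q3)] $\quat{a}{b}{F} \simeq \quat{a}{c}{F}$ if and only if $bc = \xi^2 - a\eta^2$ for some $\xi , \eta \in F$.
\end{itemize}

\vskip1mm

\noindent By (Q1), two quaternion division algebras have the same maximal subfields exactly when their sets $S$ coincide, and $D$ is split exactly when $1 \in S(D)$. So if $F$ satisfies $(*)$, then $S(D_1) = S(D_2)$ implies $D_1 \simeq D_2$ for all quaternion $F$-algebras, split or not.

Given a discrete valuation $v$ of $F$ with residue field $k$, we let $\bar{S}(D) \subset k^{\times}$ be the set of residues of the units that belong to $S(D)$.

\begin{lemma}\label{L:1}
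Let $D = \quat{a}{b}{F}$ with $v(a) = 0$.

\vskip1mm

\noindent {\rm (i)} If $v(b) = 0$, then $\bar{S}(D) = S(\bar{D})$, where $\bar{D} = \quat{\bar{a}}{\bar{b}}{k}$. If moreover $S(D)$ has an element of odd valuation, then $1 \in \bar{S}(D)$.

\vskip1mm

\noindent {\rm (ii)} If $v(b) = 1$ and $\bar{a}$ is not a square, then $\bar{S}(D) \subset \bar{a} k^{\times 2}$.
\end{lemma}

\begin{proof}
(i): Lifting vectors from $k^3$ shows that $S(\bar{D}) \subset \bar{S}(D)$. If the reduction of $q$ is isotropic, then it represents every element of $k$, because it is nondegenerate. Both sets then equal $k^{\times}$, and both claims hold. If the reduction is anisotropic, then
$$
v(q(s,t,u)) = 2 \min \{ v(s), v(t), v(u) \}.
$$
In this case $S(D)$ has no element of odd valuation. Also, $q$ takes unit values only on integral vectors, so $\bar{S}(D) \subset S(\bar{D})$.

\vskip1mm

(ii): Write $q = as^2 + b(t^2 - au^2)$. Since $\bar{a}$ is not a square, we have $v(t^2 - au^2) = 2\min\{v(t) , v(u)\}$. Thus the first summand is zero or has even valuation, and the second is zero or has odd valuation. If the sum is a unit, then $s$ must be a unit and the second summand must have residue zero. The residue of the sum is then $\bar{a}\bar{s}^2$.
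\end{proof}

\section{Proof of Theorem A}\label{S:A}

Let $D_1$ and $D_2$ be quaternion division algebras over $F = K(x)$ with the same maximal subfields, and put $S = S(D_1) = S(D_2)$. For each valuation of $F$ considered below, we write $\bar{S}$ for the common set $\bar{S}(D_1) = \bar{S}(D_2)$.

Choose a squarefree polynomial $a \in S$, taking it \emph{of odd degree if $S$ has an element of odd degree}. By (Q1), $a$ is not a square in $F$. By (Q2), there are squarefree polynomials $b$ and $c$ such that
$$
D_1 \simeq \quat{a}{b}{F} \quad \text{and} \quad D_2 \simeq \quat{a}{c}{F}.
$$
We may assume that $b$ and $c$ are prime to $a$. Indeed, (Q3) allows us to replace $b$ by the squarefree part of $b(b^2 - a)$, and each prime factor of $a$ occurs in this product with multiplicity $0$ or $2$. The same applies to $c$. Note that $b , c \in S$.

Let $g$ be the monic greatest common divisor of $b$ and $c$. Then $e = bc/g^2$ is squarefree and prime to $a$. By (Q3), it suffices to write $e$ in the form $\xi^2 - a\eta^2$ over $F$. Put $m = \deg a$ and $n = \deg e$.

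\vskip2mm

\noindent {\it Step 1. There are $r , s \in K[x]$ with $r^2 \equiv a \pmod{e}$ and $s^2 \equiv e \pmod{a}$.}

\vskip1mm

By the Chinese Remainder Theorem, we may work modulo one irreducible factor $p$ of $ae$ at a time. We apply Lemma \ref{L:1} to the $p$-adic valuation.

Suppose that $p \mid e$. Then $p$ divides exactly one of $b$ and $c$, say $b$. Thus $a$ and $c$ are units, and $b \in S(D_2)$ has valuation $1$. Part (i), applied to $D_2$, gives $1 \in \bar{S}$. Part (ii), applied to $D_1$, now forces $\bar{a}$ to be a square.

Suppose that $p \mid a$. Then $b$ and $c$ are units, so $\bar{b} , \bar{c} \in \bar{S}$. If both residues are squares, then so is $\bar{e}$. If one of them, say $\bar{b}$, is not a square, then part (ii), applied to $D_1 \simeq \quat{b}{a}{F}$, shows that $\bar{c}$ is $\bar{b}$ times a square. Again $\bar{e}$ is a square.

\vskip2mm

\noindent {\it Step 2. If $m$ is even, then $n$ is even, and the leading coefficients $a_0$ and $e_0$ of $a$ and $e$ satisfy $e_0 = \xi_0^2 - a_0\eta_0^2$ for some $\xi_0 , \eta_0 \in K$.}

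\vskip1mm

By the choice of $a$, all elements of $S$ have even degree. In particular $b$ and $c$ have even degree, and hence so does $e$. Consider the valuation $-\deg$, whose residue field is $K$. Dividing $a , b , c$ by suitable even powers of $x$ turns them into units whose residues are their leading coefficients $a_0 , b_0 , c_0$. By Lemma \ref{L:1}(i), the algebras $\quat{a_0}{b_0}{K}$ and $\quat{a_0}{c_0}{K}$ both have $\bar{S}$ as their set of values. Since $K$ satisfies $(*)$, they are isomorphic. As $e_0 = b_0c_0$, the claim follows from (Q3).

\vskip2mm

\noindent {\it Step 3. The form $Q = X^2 - aY^2 - eZ^2$ has a nontrivial zero in $K[x]^3$.}

\vskip1mm

The triples of polynomials $(X,Y,Z)$ with
$$
\deg X < \frac{m+n}{2}, \qquad \deg Y < \frac{n}{2}, \qquad \deg Z < \frac{m}{2}
$$
form a $K$-vector space $W_0$ of dimension
$$
\left\lceil \frac{m+n}{2} \right\rceil + \left\lceil \frac{n}{2} \right\rceil + \left\lceil \frac{m}{2} \right\rceil .
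$$
This number is at least $m+n$, and is larger if $m$ is odd. For $m$ odd, set $W = W_0$. For $m$ even, use Step 2 to set
$$
W = W_0 \oplus Kw, \quad \text{where} \quad w = \left( \xi_0 x^{(m+n)/2}, \ \eta_0 x^{n/2}, \ x^{m/2} \right).
$$
In both cases $\dim_K W > m+n$. Moreover, every value of $Q$ on $W$ has degree $< m+n$. This is clear on $W_0$. On $\lambda w + W_0$, the degree is at most $m+n$, and the coefficient of $x^{m+n}$ is $\lambda^2(\xi_0^2 - a_0\eta_0^2 - e_0) = 0$.

The congruences
$$
X \equiv rY \pmod{e}, \qquad X \equiv sZ \pmod{a}
$$
amount to $n + m$ homogeneous linear equations over $K$, so they have a nonzero solution $(X,Y,Z) \in W$. For this solution, Step 1 gives
$$
Q \equiv (r^2 - a)Y^2 \equiv 0 \pmod{e}, \qquad Q \equiv (s^2 - e)Z^2 \equiv 0 \pmod{a}.
$$
Since $a$ and $e$ are coprime, $Q(X,Y,Z)$ is divisible by $ae$. Its degree is smaller than $\deg ae = m+n$, so it is zero.

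\vskip2mm

Finally, $Z \neq 0$ because $a$ is not a square in $F$. Hence $e = (X/Z)^2 - a(Y/Z)^2$, and therefore $D_1 \simeq D_2$. \hfill $\Box$

\vskip3mm

\noindent {\bf Remarks 3.1.} 1. The proof exhibits the isomorphism. If $i , j$ are the standard generators of $\quat{a}{b}{F}$, then
$$
j' = \frac{g}{bZ}\,(X + Yi)\,j
$$
anticommutes with $i$ and has square $c$.

\vskip1mm

2. Property $(*)$ for $K$ was used only in Step 2. So, over an arbitrary field $K$ of characteristic $\neq 2$, a quaternion division algebra over $K(x)$ is determined by its maximal subfields as soon as it contains a square root of a polynomial of odd degree. According to \cite[\S 1]{T}, it is not known whether the hypothesis on $K$ can be dropped from Theorem A altogether.

\end{document}
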